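\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmone}{Theorem~\ref{main1}}
\newtheorem*{thmtwo}{Theorem~\ref{main2}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title[One character determines the Thurston norm of a cover]{One character determines the whole Thurston norm of a finite cover}
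\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K31; Secondary 57K32, 57M10}
\keywords{Thurston norm, twisted Alexander norm, finite covers}

\begin{abstract}
We show that every irreducible 3-manifold with first Betti number at least two has a finite cover whose Thurston norm equals the twisted Alexander norm of a one-dimensional representation. The equality holds on the entire first cohomology of the cover, and not only on classes pulled back from the base. Unless the manifold is a graph manifold, we also find covers on which the untwisted Alexander norm is everywhere at least $1-\varepsilon$ times the Thurston norm. An example shows that for closed graph manifolds the twisting cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a compact connected orientable 3-manifold with empty or toroidal boundary. For a connected surface $S$ put $\chi_-(S)=\max\{0,-\chi(S)\}$, and extend $\chi_-$ additively to disconnected surfaces. The \emph{Thurston norm} of $\phi\in H^1(M;\Z)$ is
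\[ \|\phi\|_T=\min\{\chi_-(S)\mid S\subset M \text{ properly embedded and dual to }\phi\}. \]
It extends to a seminorm on $H^1(M;\R)$ with polyhedral unit ball \cite{Th86}.

Suppose that $b_1(M)>1$. McMullen \cite{Mc02} bounded the Thurston norm from below by the \emph{Alexander norm} $\|-\|_A$, the width of the Newton polytope of the Alexander polynomial. Turaev \cite{Tu02} improved the bound using one-dimensional representations. Friedl and Kim then attached a \emph{twisted Alexander norm} $\|-\|_A^\alpha$ to every finite-dimensional representation $\alpha$ and proved the following.

\begin{theorem}[{\cite[Theorem 3.1]{FK08}}]\label{thm:FK}
If $b_1(M)>1$ and $\alpha$ is a $k$-dimensional representation of $\pi_1(M)$, then $\|\phi\|_T\ge\frac1k\|\phi\|_A^\alpha$ for all $\phi\in H^1(M;\R)$.
\end{theorem}

For irreducible $M$ this is an equality for a suitable $\alpha$, by work of Friedl and Vidussi \cite{FV15} and of Friedl and Nagel \cite{FN15}. Outside the class of graph manifolds their proofs rest on Agol's virtual fibering theorem, and give no control on $k$. Agol and Dunfield \cite{AD15} raised the question of how small $k$ can be. If one passes to a finite cover, then the Alexander norm itself is sharp on the classes \emph{pulled back from $M$}, provided that $M$ is not a closed graph manifold \cite{FV15,FSW}. But the cover will in general have new cohomology classes, about which these results say nothing. One can deal with the new classes in a second cover, which has new classes of its own, and there is no reason for the process to stop.

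Nagel \cite[Theorem 4.20]{Na16} showed that this difficulty can be overcome for graph manifolds: they have finite covers on which Turaev's norm and the Thurston norm coincide. Our first main theorem extends this to all irreducible 3-manifolds.

\begin{thmone}[\textbf{Main Theorem 1}]
Let $M$ be an irreducible 3-manifold with $b_1(M)>1$. There are a finite cover $M'$ of $M$ and a character $\psi:\pi_1(M')\to\C^*$ of finite order such that
\[ \|\phi\|_T=\|\phi\|_A^\psi\qquad\text{for all }\phi\in H^1(M';\R). \]
\end{thmone}

So in a finite cover Theorem \ref{thm:FK} is an identity of seminorms for $k=1$. If $M$ is not a graph manifold, the assumption on $b_1(M)$ is not needed. Turaev's norm lies between $\|-\|_A^\psi$ and $\|-\|_T$, so it also equals the Thurston norm of $M'$. For closed $M'$ this means, by \cite{Tu98}, that the dual Thurston norm ball is the convex hull of the Seiberg--Witten basic classes.

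Without any twisting we obtain sharpness up to an arbitrarily small relative error, again on all classes of the cover.

\begin{thmtwo}[\textbf{Main Theorem 2}]
Let $M$ be an irreducible 3-manifold which is not a graph manifold, and let $\varepsilon>0$. There is a finite cover $M''$ of $M$ with $b_1(M'')>1$ such that
\[ (1-\varepsilon)\|\phi\|_T\le\|\phi\|_A\le\|\phi\|_T\qquad\text{for all }\phi\in H^1(M'';\R). \]
\end{thmtwo}

One would like to take $\psi$ trivial in Main Theorem 1. This is impossible in general. In Section \ref{sec:example} we give a closed graph manifold with non-zero Thurston norm all of whose finite covers have Alexander polynomial zero. We do not know whether one can take $\varepsilon=0$ in Main Theorem 2, and Remark \ref{rem:limit} explains why our method cannot achieve this. We also obtain no bound on the degrees of the covers.

The proof has two stages. In the first we let the cohomology grow, and reach a cover in which every rational hyperplane of $H^1$ contains a class that is fibered on a prescribed hyperbolic piece. In the second we take further covers \emph{without creating any new rational cohomology}. The hyperplane property rules out cyclotomic factors in the relevant Alexander modules. This yields a large amount of torsion in the homology of cyclic covers, and the characters of this torsion do the work that is usually done by new cohomology classes.

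Several ideas come from earlier work. The use of induced characters is taken from \cite{FV15,FN15}, and the passage to torsion-free solvable quotients is as in \cite{FST17}. Our induction on leading terms is modelled on the fibering arguments of Agol \cite{Ag08} and Kielak \cite{Ki20}. Controlling Betti numbers of abelian covers through torsion points goes back to Sarnak and Adams \cite{SA94}. Towers of particular arithmetic 3-manifolds with no growth of rational homology were constructed, by other means, in \cite{CD06,BE06}.

\medskip
\noindent\textbf{Outline of the paper:} Section \ref{sec:prelim} collects definitions and known results. In Section \ref{sec:main} we deduce the main theorems from Theorems \ref{thm:admissible} and \ref{thm:invertible}, which correspond to the two stages above. Section \ref{sec:example} contains the example. Theorem \ref{thm:admissible} is proved in Section \ref{sec:hyperplanes} and Theorem \ref{thm:invertible} in Section \ref{sec:characters}.

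\medskip
\noindent\textbf{Notations and conventions:} All 3-manifolds are compact, connected and orientable, with empty or toroidal boundary, except when we cut along a surface. Covers are connected and surfaces are oriented. We identify a properly embedded surface with its dual cohomology class. Given $M$ we write
\[ \pi=\pi_1(M),\qquad H=H_1(M;\Z)/\text{torsion},\qquad \G=\ker(\pi\to H). \]
For covers $M'$, $M^*$, $M^\circ$ we write $\pi',H',\G'$ and so on. The derived series of a group $L$ is denoted by $L=L^{(0)}\supset L^{(1)}\supset\cdots$. A finite cover $M'\to M$ is called \emph{tight} if $b_1(M')=b_1(M)$. In that case pull-back is an isomorphism on real cohomology, $H'$ embeds in $H$, and $\G'=\G\cap\pi'$.

\section{Twisted Alexander norms and finite covers}\label{sec:prelim}

\subsection{Twisted Alexander norms}
Let $\alpha:\pi\to\GL(k,\C)$ be a representation. The twisted Alexander polynomial $\Delta_M^\alpha=\sum a_hh\in\C[H]$ is the order of the $\C[H]$-module $H_1(M;\C^k\otimes\C[H])$, and
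\[ \|\phi\|_A^\alpha=\max\{\phi(h)-\phi(h')\mid a_ha_{h'}\neq0\}. \]
The norm is zero if $\Delta_M^\alpha=0$. The trivial character gives McMullen's norm $\|-\|_A$.

For a 3-manifold $X$, a $k$-dimensional representation $\beta$ of $\pi_1(X)$ over a field $K$ and a non-zero class $\phi\in H^1(X;\Z)$, put
\[ d(X,\beta,\phi)=\sum_i(-1)^{i+1}\dim_KH_i(X;K^k\otimes K[t^{\pm1}]), \]
where $g$ acts by $\beta(g)t^{\phi(g)}$. We say that $d$ is \emph{defined} if all these dimensions are finite.

\begin{lemma}\label{lem:d}
\begin{enumerate}
\item Let $S\subset X$ be dual to $\phi$, and let $N$ be $X$ cut along $S$, with the two copies $S_\pm$ of $S$. If $H_*(N,S_+;\beta)=H_*(N,S_-;\beta)=0$, then $d(X,\beta,\phi)=-k\chi(S)$. This applies in particular if $\phi$ is fibered with fiber $S$.
\item Cut $X$ along tori on each of which $\phi$ is non-zero. If $d$ is defined for all the resulting components, then $d(X,\beta,\phi)$ is defined and is the sum of these numbers.
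\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the inclusions induce isomorphisms $i_\pm:H_*(S;\beta)\to H_*(N;\beta)$. By Mayer--Vietoris, $H_*(X;K^k\otimes K[t^{\pm1}])$ is the cokernel of $i_+-ti_-$, which has the same dimension as $H_*(S;\beta)$ in each degree. The same argument gives $d=0$ for a torus with a non-zero class, and (2) follows from Mayer--Vietoris.
\end{proof}

Let $K$ be a field containing the quotient field $\C(H)$ of $\C[H]$. We write $\hat\alpha$ for the tensor product of $\alpha$ with the tautological character $\pi\to H\subset K^*$.

\begin{lemma}\label{lem:degree}
Let $b_1(M)>1$ and $0\ne\phi\in H^1(M;\Z)$. Then $d(M,\hat\alpha,\phi)$ is defined if and only if $\Delta_M^\alpha\neq0$, and in that case it equals $\|\phi\|_A^\alpha$.
\end{lemma}

\begin{proof}
Let $\Delta^i\in K[t^{\pm1}]$ be the order of $H_i(M;K^k\otimes K[t^{\pm1}])$, formed with $\hat\alpha$ and $\phi$. By \cite[Theorem 3.4]{FK08} we have $\Delta^1=\phi(\Delta_M^{\hat\alpha})\Delta^0\Delta^2$, and $\Delta^0\Delta^2\ne0$ whenever $\phi(\Delta_M^{\hat\alpha})\ne0$. If $\Delta_M^\alpha=\sum a_hh$, then $\phi(\Delta_M^{\hat\alpha})=\sum a_hh\,t^{\phi(h)}$. No terms cancel, since the elements $h\in K$ are linearly independent over $\C$.
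\end{proof}

\begin{corollary}\label{cor:induce}
Let $b_1(M)>1$, let $p:M'\to M$ be a tight cover, let $\beta$ be a complex representation of $\pi'$, and let $\alpha=\Ind_{\pi'}^\pi\beta$. Then $\|p^*\phi\|_A^\beta=\|\phi\|_A^\alpha$ for all $\phi\in H^1(M;\R)$.
\end{corollary}

\begin{proof}
Since $H'\subset H$, we may use the same field $K$ for both manifolds, and then $\hat\alpha=\Ind\hat\beta$. For integral $\phi$ apply Shapiro's lemma and Lemma \ref{lem:degree}. The general case follows by homogeneity and continuity.
\end{proof}

\subsection{Results that we use}
Let $M$ be irreducible and not a graph manifold. The components of $M$ cut along its JSJ tori are its \emph{pieces}. Each is Seifert fibered or hyperbolic, and at least one is hyperbolic. In a finite cover we always use the preimage of this decomposition. A \emph{piece group} is a conjugate in $\pi$ of the fundamental group of a \emph{hyperbolic} piece. If $M$ is hyperbolic, the only piece group is $\pi$.

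\begin{enumerate}
\item[(F1)] The fibered classes are the rational points in the cones on certain open top-dimensional faces of the Thurston norm ball. Fibers are norm minimizing, and the Thurston norm of a hyperbolic manifold is non-degenerate \cite{Th86}. Pull-back to a finite cover multiplies the norm by the degree \cite[Corollary 6.13]{Ga83}.
\item[(F2)] The norm of a class is the sum of the norms of its restrictions to the pieces. A fibered class is fibered on every piece. A class on a Seifert piece is fibered if it is non-zero on the regular fiber \cite[\S\S3--4]{EN85}.
\item[(F3)] The group $\pi$ is virtually RFRS \cite{Ag13,Wi21,PW18}. In particular every non-trivial element has a power which is non-zero in the rational homology of some finite index subgroup. Moreover, there is a finite cover in which every class pulled back from $M$ is a limit of fibered classes \cite{Ag08}, \cite[Corollary 5.2]{FV15}.
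\item[(F4)] The fundamental group of a connected, properly embedded, $\pi_1$-injective surface is separable in $\pi$ \cite{PW14}.
\item[(F5)] The points of finite order on a subvariety of $(\C^*)^r$ lie in finitely many \emph{torsion cosets} contained in that subvariety \cite{La84}. A torsion coset is a translate of a subtorus by a point of finite order.
\end{enumerate}

\subsection{Admissible manifolds}
\begin{defn}
An irreducible 3-manifold $M$ which is not a graph manifold is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $M$ fibers over $S^1$ and $b_1(M)\ge3$.
\item[(A2)] For each torus $T$ of the decomposition, $H_1(T;\Q)\to H_1(M;\Q)$ is injective.
\item[(A3)] For each hyperbolic piece $Y$ and each $m\in H_1(M;\Q)$ there is a class $\eta\in H^1(M;\Z)$ such that $\eta(m)=0$ and $\eta|_Y$ is fibered.
\end{enumerate}
\end{defn}

Each condition passes to finite covers. For (A3), pull back the class $\eta$ that belongs to the image of $m$.

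If $M$ is admissible, then $\G$ has infinite index in the fundamental group of a fiber. So $\G$ is free, $\bigcap_n\G^{(n)}=1$, and $\pi/\G^{(n)}$ is poly-(torsion-free abelian). By (A2), $\G$ acts on the Bass--Serre tree of the decomposition with trivial edge stabilizers. Hence $\G\cap G$ is a free factor of $\G$ for every piece group $G$.

\section{Sharp lower bounds on the Thurston norm}\label{sec:main}

\begin{theorem}[\textbf{Main Theorem 1}]\label{main1}
Let $M$ be an irreducible 3-manifold with $b_1(M)>1$. There are a finite cover $M'$ of $M$ and a character $\psi:\pi_1(M')\to\C^*$ of finite order such that $\|\phi\|_T=\|\phi\|_A^\psi$ for all $\phi\in H^1(M';\R)$.
\end{theorem}

\begin{theorem}[\textbf{Main Theorem 2}]\label{main2}
Let $M$ be an irreducible 3-manifold which is not a graph manifold, and let $\varepsilon>0$. There is a finite cover $M''$ of $M$ with $b_1(M'')>1$ such that $(1-\varepsilon)\|\phi\|_T\le\|\phi\|_A\le\|\phi\|_T$ for all $\phi\in H^1(M'';\R)$.
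\end{theorem}

Both will follow from the next two theorems, which we prove in Sections \ref{sec:hyperplanes} and \ref{sec:characters}.

\begin{theorem}\label{thm:admissible}
Every irreducible 3-manifold which is not a graph manifold has an admissible finite cover.
\end{theorem}

Given a character $\psi$ of finite order, we say that a statement holds \emph{for $\varepsilon$-most $j$} if it holds for $j=1$ and fails for at most $\varepsilon\cdot\ord(\psi)$ residues $j$ modulo $\ord(\psi)$.

\begin{theorem}\label{thm:invertible}
Let $M$ be admissible, $n\geq1$ and $\varepsilon>0$. Let $B\subset\Z[\pi]$ be a finite set, each of whose elements is supported in a piece group and is non-zero in $\Z[\pi/\G^{(n)}]$. Then there are a finite index subgroup $\pi'\subset\pi$ and a character $\psi:\pi'\to\C^*$ of finite order with the following properties.
\begin{enumerate}
\item The cover of $M$ corresponding to $\ker\psi$ is tight.
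\item The representations $\alpha_j=\Ind_{\pi'}^\pi\psi^j$ are trivial on $\G^{(n)}$.
\item For $\varepsilon$-most $j$, the matrix $\hat\alpha_j(b)$ is invertible for all $b\in B$.
\end{enumerate}
\end{theorem}

The following lemma provides the set $B$ to which this will be applied.

\begin{lemma}\label{lem:B}
Let $M$ be admissible. There are $n$ and $B$ as in Theorem \ref{thm:invertible} with the following property. If $\alpha:\pi\to\GL(k,\C)$ is trivial on $\G^{(n)}$ and $\hat\alpha(b)$ is invertible for all $b\in B$, then $\|-\|_A^\alpha=k\|-\|_T$ on $H^1(M;\R)$.
\end{lemma}

\begin{proof}
In the interior of each maximal cone on which the Thurston norm is linear, choose an integral class which is non-zero on every torus of the decomposition and on the regular fiber of every Seifert piece. This is possible by (A2). Let $\phi$ be one of these finitely many classes, let $Y$ be a hyperbolic piece, and let $G=\pi_1(Y)$. Choose a norm minimizing surface $S\subset Y$ dual to $\phi|_Y$ whose components have negative Euler characteristic and whose boundary is coherently oriented on each boundary torus. Let $N$ be $Y$ cut along $S$, and let $C$ be one of the two finite free complexes $C_*(N,S_\pm;\Z[G])$.

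By a theorem of Herrmann \cite[Theorem 1.2]{He18}, the $\ell^2$-Betti numbers of $(N,S_\pm)$ vanish. The components of $N$ are $\pi_1$-injective in $Y$, so $C$ is $\ell^2$-acyclic over $G$. Let $G_n$ be the image of $G$ in $\pi/\G^{(n)}$. By the approximation theorem \cite[Theorem 1.14]{Sc01}, the $\ell^2$-Betti numbers of $C$ over $G_n$ tend to zero as $n\to\infty$. Since $G_n$ is poly-(torsion-free abelian), $\Z[G_n]$ is an Ore domain, and these numbers are the Betti numbers of $C$ over its skew field of fractions $D_n$ (see \cite{Li93} and \cite[Chapter 10]{Lu02}). In particular they are integers. So $C$ is acyclic over $D_n$ for all large $n$. Fix one $n$ which works for all the complexes $C$.

Let $r_i$ be the rank over $D_n$ of the boundary matrix $\partial_i$ of $C$, so that $r_i+r_{i+1}=\operatorname{rank}C_i$. Choose an $r_i\times r_i$ submatrix $A_i$ of $\partial_i$ which is invertible over $D_n$. Clearing denominators, we find a matrix $A_i'$ over $\Z[G_n]$ and an element $0\ne b_i\in\Z[G_n]$ with $A_iA_i'=b_i\cdot\mathrm{id}$. Let $B$ consist of lifts to $\Z[G]$ of all the $b_i$, for all $\phi$, $Y$ and $C$.

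Now let $\alpha$ be as in the statement. The matrices $\hat\alpha(A_i)$ are invertible, so $\hat\alpha(\partial_i)$ has rank at least $kr_i$. Hence $H_*(N,S_\pm;\hat\alpha)=0$, and Lemma \ref{lem:d}(1) gives $d(Y,\hat\alpha,\phi)=k\|\phi|_Y\|_T$. The same equality holds on each Seifert piece, because $\phi$ is fibered there. By Lemma \ref{lem:d}(2), (F2) and Lemma \ref{lem:degree} we obtain $\|\phi\|_A^\alpha=k\|\phi\|_T$.

On each of our cones the function $\|-\|_A^\alpha-k\|-\|_T$ is convex. It is non-positive by Theorem \ref{thm:FK}, and it vanishes at an interior point. So it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
For graph manifolds Theorem \ref{main1} is known. If the Thurston norm vanishes, there is nothing to prove. Otherwise \cite{Na16} and \cite[Section 3]{FN15} provide a finite cover and a character $\psi$ of finite order such that, for every integral class $\phi$ of the cover, the one-variable torsion has degree $\|\phi\|_T$. By \cite[Theorem 3.4]{FK08} this degree is at most $\|\phi\|_A^\psi$.

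If $M$ is not a graph manifold, then by Theorem \ref{thm:admissible} we may assume that it is admissible. Apply Theorem \ref{thm:invertible} to the $n$ and $B$ of Lemma \ref{lem:B}. Let $p:M'\to M$ and $q:M''\to M'$ be the covers given by $\pi'$ and $\ker\psi$. Both are tight. For $\varepsilon$-most $j$, Corollary \ref{cor:induce}, Lemma \ref{lem:B} and (F1) give
\[ \|p^*\phi\|_A^{\psi^j}=\|\phi\|_A^{\alpha_j}=\deg(p)\,\|\phi\|_T=\|p^*\phi\|_T\qquad\text{for all }\phi\in H^1(M;\R). \]
As $p^*$ is onto, the case $j=1$ is Theorem \ref{main1}.

The trivial character of $\pi''$ induces the representation $\bigoplus_j\psi^j$ of $\pi'$. Since $M'$ fibers, Lemmas \ref{lem:d}(1) and \ref{lem:degree} show that all $\Delta_{M'}^{\psi^j}$ are non-zero. Widths of Newton polytopes add under products. So for $\phi\in H^1(M';\R)$ we have
\[ \|q^*\phi\|_A=\sum_j\|\phi\|_A^{\psi^j}\ge(1-\varepsilon)\deg(q)\,\|\phi\|_T=(1-\varepsilon)\|q^*\phi\|_T. \]
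As $q^*$ is onto, this proves Theorem \ref{main2}.
\end{proof}

\begin{remark}\label{rem:limit}
Let $p$ be a tight cover of a fibered manifold $M$ with $b_1(M)>1$. Its permutation representation contains the trivial character as a summand. Hence Corollary \ref{cor:induce} and Theorem \ref{thm:FK} give
\[ \|p^*\phi\|_T-\|p^*\phi\|_A\ \ge\ \|\phi\|_T-\|\phi\|_A. \]
The right-hand side can be positive, as Dunfield \cite{Du01} showed. So tight covers alone cannot give $\varepsilon=0$.
\end{remark}

\section{An example}\label{sec:example}

The following computation is of the kind used to obstruct virtual fibering of graph manifolds, as in \cite{Ne97}.

\begin{proposition}\label{prop:example}
There is a closed irreducible graph manifold $M$ with $b_1(M)>1$ and non-zero Thurston norm such that every finite cover of $M$ has Alexander polynomial zero.
\end{proposition}

In particular, for closed graph manifolds the statement of \cite[Theorem 4.4]{FSW} has to be read with Turaev's norm in place of the Alexander norm, as in \cite{Na16}.

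\begin{proof}
Let $\Sigma_0$ have genus two and oriented boundary $s_1\cup s_2$, and let $\Sigma_1,\Sigma_2$ be tori with one boundary circle. Put $P_i=\Sigma_i\times S^1$, with circle fiber $h_i$. For $i=1,2$ glue $\partial P_i$ to $T_i=s_i\times S^1$ so that
\[ \partial\Sigma_1=\partial\Sigma_2=h_0,\qquad h_1=s_1,\qquad h_2=s_2+h_0. \]
The resulting manifold $M$ is irreducible and has $b_1(M)\ge8$. There is a class taking the values $0,1,-1$ on $h_0,h_1,h_2$. It is fibered on $P_1$, so it has positive Thurston norm.

Let $M'$ be a finite cover and $\phi\in H^1(M';\R)$. If $T$ is a torus covering $T_i$ with degree $d_T$, then $\phi|_T$ is the pull-back of a unique class $\phi_T\in H^1(T_i;\R)$. Put $u_T=\phi_T(h_0)$ and $w_T=\phi_T(h_i)$. Let $P$ be a component of the preimage of some $P_i$, and consider the transfer of $\phi|_P$ to $P_i$. Its restriction to a boundary torus of $P_i$ is the sum of the classes $d_T\phi_T$, over the tori $T\subset\partial P$ above it.

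If $i\in\{1,2\}$, then $w_T$ is the same for all $T\subset\partial P$. Since $h_0=0$ in $H_1(P_i)$, we get $\sum_{T\subset\partial P}d_Tu_T=0$. Multiplying by $w_T$ and summing over all such $P$ gives $\sum_Td_Tu_Tw_T=0$.

If $i=0$, then $u_T=u_P$ is the same for all $T\subset\partial P$. Since $h_1+h_2=h_0$ in $H_1(P_0)$, we get $\sum_{T\subset\partial P}d_Tw_T=\deg(P\to P_0)\,u_P$. Multiplying by $u_P$ and summing gives $\sum_P\deg(P\to P_0)\,u_P^2=0$. So all $u_P$ vanish.

Fix a component $P=\Sigma\times S^1$ above $P_0$. We have shown that its circle fiber is trivial in $H'$. The surface $\Sigma$ covers $\Sigma_0$, so it has genus $g\ge2$. Let $r$ be the number of its boundary circles, and take coefficients in $K=\C(H')$. Then $\dim H_1(\Sigma;K)\ge2g-2+r$ and $\dim H_1(\partial\Sigma;K)\le r$. So $H_1(\Sigma;K)\to H_1(\Sigma,\partial\Sigma;K)$ is non-zero. The coefficient system on $P$ is pulled back from $\Sigma$, hence $H_1(P;K)\to H_1(P,\partial P;K)$ is non-zero as well. By excision this map factors through $H_1(M';K)$. Thus the Alexander module of $M'$ is not torsion.
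\end{proof}

\section{Fibered classes in hyperplanes}\label{sec:hyperplanes}

In this section we prove Theorem \ref{thm:admissible}. Throughout, $M$ is irreducible and not a graph manifold, and $Y$ is a hyperbolic piece of $M$. For $u\in H^1(M;\R)$ write $x_Y(u)=\|u|_Y\|_T$. We say that $m\in H_1(M;\R)$ \emph{cuts} $Y$ if there are $u,v\in H^1(M;\R)$ with
\[ u(m)>0>v(m)\qquad\text{and}\qquad x_Y(u+v)=x_Y(u)+x_Y(v). \]
We record two immediate facts. If $u(m)\ne0$ for some $u$ with $u|_Y=0$, then $m$ cuts $Y$. And if the image in $M$ of a homology class $m'$ of a finite cover cuts $Y$, then $m'$ cuts every piece above $Y$, by (F1).

\subsection{Surfaces that are far apart}

\begin{lemma}\label{lem:finite}
Given $c>0$, there is a finite set $\mathcal F$ of maps $(F,\partial F)\to(Y,\partial Y)$ of compact connected surfaces with the following property. If $Y'$ is a finite cover of $Y$ and $\xi\in H_2(Y',\partial Y';\Z)$ has norm at most $c$, then $\xi=\sum_i\xi_i$, where there are at most $c$ summands, each $\xi_i$ is represented by a lift of a member of $\mathcal F$, and $\sum_i\|\xi_i\|_T=\|\xi\|_T$.
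\end{lemma}

\begin{proof}
Write $\xi=\sum[F_i]$, where the $F_i\subset Y'$ are connected properly embedded surfaces, not necessarily disjoint, with $\chi(F_i)<0$ and $-\sum\chi(F_i)=\|\xi\|_T$. This is possible since the norm of $Y'$ is non-degenerate. The total number of boundary circles is at most $3c$. Choose the $F_i$ so that this number is maximal. Each $F_i$ is norm minimizing, hence incompressible.

Suppose that a non-trivial, non-peripheral loop in $F_i$ is homotopic into $\partial Y'$. By the annulus theorem there is an embedded annulus, with interior disjoint from $F_i$, that joins $\partial Y'$ to an essential non-peripheral simple curve in $F_i$. Surgery along it preserves the homology class and the Euler characteristic, produces only components with $\chi<0$, and adds two boundary circles. This contradicts maximality.

So $\pi_1(F_i)\to\pi_1(Y)$ is injective, and an element maps to a parabolic if and only if it is peripheral. By \cite[Corollary 8.8.6]{Th79}, for each topological type of surface the images of such homomorphisms form finitely many conjugacy classes of subgroups. The conjugacy class determines the map of pairs $(F_i,\partial F_i)\to(Y,\partial Y)$ up to homotopy and homeomorphisms of $F_i$. Let $\mathcal F$ be a set of representatives, with both orientations.
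\end{proof}

\begin{lemma}\label{lem:two}
Let $S_1,S_2\subset M$ be disjoint connected surfaces whose classes $\phi_1,\phi_2$ have linearly independent restrictions to $Y$. Then there is a finite cover $p:M'\to M$ such that every $m\in H_1(M';\R)$ with $\phi_1(p_*m)\ne0$ cuts every piece above $Y$.
\end{lemma}

\begin{proof}
The complement of $S_1\cup S_2$ is connected, so $\Phi=(\phi_1,\phi_2):\pi\to\Z^2$ is onto. The subgroup $\Lambda=\Phi(\pi_1(Y))$ has finite index. For $n$ coprime to this index let $p:M_n\to M$ be the cover given by $\Phi$ modulo $n$. The preimage $Y_n$ of $Y$ is connected. Since $\Phi$ vanishes on $\pi_1(S_1)$, the preimage of $S_1$ consists of $n^2$ homeomorphic lifts $A_{ij}$, which we label equivariantly by $(\Z/n)^2$. For each $i$ we have $\sum_jA_{ij}=\frac1np^*\phi_1$.

We claim that if $n$ is large, $A=A_{0j}$ and $B=A_{\lfloor n/2\rfloor j'}$, then
\begin{equation}\label{eq:additive}
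x_{Y_n}(A-B)=x_{Y_n}(A)+x_{Y_n}(B)
\end{equation}
for all $j,j'$. The lemma follows from this. Indeed, if $\phi_1(p_*m)>0$, say, then we can choose $j,j'$ so that $A$ and $B$ are positive on $m$, and take $u=A$ and $v=-B$.

We may assume that $S_1$ is transverse to $\partial Y$. Then $x_{Y_n}(A-B)\le c:=2\chi_-(S_1\cap Y)+1$ for all $n$. Let $\mathcal F$ be as in Lemma \ref{lem:finite}, and write $(A-B)|_{Y_n}=\sum\xi_i$ as in that lemma.

Choose a wedge of loops $W\subset Y$ which generates $\pi_1(Y)$, is transverse to $S_1$ and to the members of $\mathcal F$, and contains two loops whose images under $\Phi$ form a basis of $\Lambda$. Its preimage $W_n\subset Y_n$ is a graph with vertex set $\Lambda/n\Lambda$. It contains the $n\times n$ toroidal grid, and the ends of any of its edges are at grid distance at most some constant $e$. Here and below, constants are independent of $n,j,j'$. The restriction $H^1(Y_n;\Z)\to H^1(W_n;\Z)$ is injective.

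Intersection numbers with $A$, $B$ and the lifts representing the $\xi_i$ give cochains $z_A,z_B,z_i$ on $W_n$. There are at most $c+2$ of them, and each has support of bounded diameter. The distance between the supports of $z_A$ and $z_B$ tends to infinity with $n$, uniformly in $j,j'$.

Enclose each support in a square of the grid, and repeatedly replace two squares at distance at most $e+2$ by one square containing both. This produces boundedly many squares of bounded size, at mutual distance more than $e+2$. For large $n$ their complement in the grid is connected, and $z_A$ and $z_B$ are supported in different squares.

Now $z_A-z_B-\sum z_i=\delta f$ for a function $f$ on the vertices. This function is constant outside the squares, and we may assume that it is zero there. No edge joins two different squares. So for each square $Q$, the terms of $z_A-z_B-\sum z_i$ supported in $Q$ add up to $\delta(f\cdot1_Q)$. Consequently $A|_{Y_n}=\sum_{i\in I}\xi_i$ and $-B|_{Y_n}=\sum_{i\in J}\xi_i$ for disjoint index sets $I$ and $J$. Therefore
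\[ x_{Y_n}(A)+x_{Y_n}(B)\le\sum_i\|\xi_i\|_T=x_{Y_n}(A-B), \]
which proves \eqref{eq:additive}.
\end{proof}

\subsection{Non-fibered classes}
The next proof uses separability to pass from a non-fibered class to a free quotient, in the manner of Long and Niblo \cite{LN91}.

\begin{lemma}\label{lem:nonfibered}
Let $\phi\in H^1(M;\Z)$, and suppose that $\phi|_Y$ is non-zero and not fibered. Then there is a finite cover $p:M'\to M$ such that every $m\in H_1(M';\R)$ with $\phi(p_*m)\ne0$ cuts every piece above $Y$.
\end{lemma}

\begin{proof}
Let $S\subset M$ be a $\pi_1$-injective surface dual to $\phi$, let $T$ be the associated Bass--Serre tree, and let $G=\pi_1(Y)$. The class $\phi$ vanishes on elements with a fixed point in $T$, so $G$ contains an element $a$ which translates along an axis.

Suppose that $G$ preserves this axis. No $g\in G$ reverses it, since otherwise $gag^{-1}a$ would fix the axis, although we may choose $a$ with $\phi(a)\ne0$. So $\ker(\phi|_G)=G\cap\Stab(e)$ for any edge $e$ of the axis. The finitely generated group $\Stab(e)$ acts on the Bass--Serre tree of the torus decomposition with finitely generated edge stabilizers, so its vertex stabilizers are finitely generated. Thus $\ker(\phi|_G)$ is finitely generated, and $\phi|_Y$ is fibered by Stallings' theorem \cite{St62}. This is a contradiction.

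Hence some conjugate $b$ of $a$ in $G$ has a different axis. Let $X\subset T$ be the smallest subtree containing both axes. Pairs of adjacent edges of $X$ lie in finitely many $\pi$-orbits. By (F4) there is therefore a finite index normal subgroup $\pi_0\subset\pi$ such that $X\to\Theta:=T/\pi_0$ is locally injective. Then $X$ embeds in the universal cover of $\Theta$. So powers of $a$ and $b$ map to elements of the free group $\pi_1(\Theta)$ with different axes, and these generate a free group of rank two. By M.~Hall's theorem they are linearly independent in the homology of some finite cover of $\Theta$.

The graph $\Theta$ is dual to the preimage of $S$ in the cover given by $\pi_0$. Passing to the induced cover of $M$, and then to a regular one, we obtain a finite cover $M^*$ with the following property: for every piece $Y^*$ above $Y$, the components of the preimage of $S$ span a subspace of $H^1(Y^*;\R)$ of dimension at least two.

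Apply Lemma \ref{lem:two} to each $Y^*$ and each ordered pair of such components that are independent on $Y^*$. Let $M'$ be a common finite cover of the resulting manifolds. Suppose that $\phi(p_*m)\ne0$, and fix $Y^*$. Some component $S_1$ of the preimage of $S$ is non-zero on the image $m^*$ of $m$ in $M^*$. If $S_1$ restricts to zero on $Y^*$, then $m^*$ cuts $Y^*$. Otherwise there is a component $S_2$ independent of $S_1$ on $Y^*$, and Lemma \ref{lem:two} applies. In both cases $m$ cuts all pieces above $Y^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
Suppose that a subgroup of $\pi$ contains a non-trivial element that is zero in $H_1(M;\Q)$. By (F3), a finite cover strictly increases the rank of the image of that subgroup in rational homology. Using this repeatedly, with regular covers, we may assume that (A2) holds and that, for every hyperbolic piece $Y$, the image $U_Y$ of $H^1(M;\R)$ in $H^1(Y;\R)$ has dimension at least three. By (F3) we may also assume that $M$ has a fibered class $\theta$. It remains to arrange (A3).

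The class $\theta|_Y$ lies in an open fibered cone $C$ of $Y$. The cone $\overline C\cap U_Y$ is rational and polyhedral, contains no line, and has non-empty interior in $U_Y$. Its extremal rays span $U_Y$ and lie in $\overline C\setminus C$, so they are not fibered. Hence $\theta$ is a linear combination of a class that vanishes on $Y$ and of integral classes to which Lemma \ref{lem:nonfibered} applies. Taking a common cover, we find a finite cover $M'$ in which every homology class that pairs non-trivially with $\theta$ cuts every hyperbolic piece.

Let $q:M''\to M'$ be a finite cover in which all pulled-back classes are limits of fibered classes. We verify (A3) for $m\in H_1(M'';\Q)$ and a hyperbolic piece $Y''$ above the piece $Y'$ of $M'$. If the pull-back of $\theta$ vanishes on $m$, we take it for $\eta$. Otherwise $q_*m$ cuts $Y'$, by means of two classes $u,v$. These lie in a common closed cone $\sigma\subset H^1(M';\R)$, with non-empty interior, on which $x_{Y'}$ is linear.

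Let $w$ be a rational interior point of $\sigma$. Then $q^*w$ is a limit of fibered classes, so its restriction to $Y''$ lies in the closure of a fibered cone $C''$ of $Y''$ for which
\[ \Omega=\{\eta\in H^1(M'';\R)\mid \eta|_{Y''}\in C''\} \]
is non-empty. The cone $\Omega$ is open and convex. Its closure is the set where $x_{Y''}=\ell$, for a linear functional $\ell\le x_{Y''}$. The function $(x_{Y''}-\ell)\circ q^*$ is linear and non-negative on $\sigma$ and vanishes at $w$. So it vanishes on $\sigma$, and $q^*u,q^*v\in\overline\Omega$. Thus $m$ takes both signs on $\Omega$, and it vanishes at a rational point of $\Omega$. A multiple of this point is the required class $\eta$.
\end{proof}

\section{Characters of tight covers}\label{sec:characters}

In this section $M$ is admissible. We prove Theorem \ref{thm:invertible}.

\subsection{Eigenvalues that are not roots of unity}
Fix a primitive fibered class $\theta$. Its kernel $F\subset\pi$ is the fundamental group of the fiber. Write $H=H_0\times\langle t\rangle$, where $H_0=F/\G$ and $\theta(t)=1$, and put $R=\Z[H_0]$. By conjugation, $H$ acts on $H_1(\G;\Z)=H_1(F;R)$, which is a finitely generated $R$-module. For a character $x\in\Hom(H_0,\C^*)$, the group $H$ also acts on $H_1(F;\C_x)$, and $H_0$ acts there by scalars. The change of coefficients $a\mapsto a_x$ is equivariant.

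\begin{lemma}\label{lem:noncyclotomic}
Let $a\in H_1(\G;\Z)$ be a non-zero class represented by an element of a piece group $G$. There is a proper Zariski closed subset $Z\subset\Hom(H_0,\C^*)$ with the following property. If $x\notin Z$ has finite order, then $a_x\ne0$, and no root of the minimal polynomial of $t$ on $a_x$ is a root of unity.
\end{lemma}

\begin{proof}
We first show that $H_1(F;R)$ is $R$-torsion free. If the fiber has boundary, it is a submodule of a free module. If the fiber is closed, it is a submodule of $R^{2g}/Rv$, where $v$ is the boundary of the 2-cell in the standard cell structure. The entries of $v$ generate the augmentation ideal of $R$. They have no common factor because $H_0$ has rank at least two, so $R^{2g}/Rv$ is torsion free.

Let $\mu$ be the minimal polynomial of $t$ on $a$ over the quotient field of $R$. It is monic of degree $e\ge1$. It lies in $R[t]$, by the Cayley--Hamilton theorem and Gauss's lemma. The independence of $a,ta,\dots,t^{e-1}a$ is witnessed by a non-zero minor of the matrix formed by representing cycles, together with $v$ in the closed case. For $x$ outside the zero set of that minor, $\mu(x,t)$ is the minimal polynomial of $t$ on $a_x$.

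We claim that the zero set of $\mu$ in $\Hom(H,\C^*)$ contains no torsion coset of codimension one. Such a coset has the form $\{y\mid y(m)=\zeta\}$ with $m\in H$ primitive. By (A3) there is a class $\eta$ with $\eta(m)=0$ such that $\ker(\eta|_G)$ is finitely generated and $\eta|_G\neq0$. Let $H_G$ be the image of $G$ in $H$. Then $H_1(\G\cap G;\Z)$ is finitely generated over $\Z[H_G\cap\ker\eta]$. Choose $s\in H_G$ with $\eta(s)>0$. By Cayley--Hamilton, this module is annihilated by a monic polynomial $\nu$ in $s$ with coefficients in $\Z[H_G\cap\ker\eta]$. Hence $\nu a=0$, and $\mu$ divides $\nu$ in $\Z[H]$. If $y$ lies in the coset, then so does $yz^\eta$ for every $z\in\C^*$. But $\nu(yz^\eta)$ is a non-zero polynomial in $z$. This proves the claim.

By (F5), the zeros of $\mu$ of finite order lie in finitely many torsion cosets of codimension at least two. Their projections to $\Hom(H_0,\C^*)$ are proper closed subsets. Let $Z$ be their union with the zero set of the minor.
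\end{proof}

\subsection{Characters from torsion in homology}

\begin{proposition}\label{prop:key}
Let $E\subset\G\setminus\G^{(1)}$ be a finite set of elements of piece groups, and let $\varepsilon>0$. There are a finite index subgroup $\pi'\subset\pi$ containing $\G$ and a character $\psi:\pi'\to\C^*$ of finite order such that
\begin{enumerate}
\item the cover of $M$ corresponding to $\ker\psi$ is tight;
\item for $\varepsilon$-most $j$ we have $\psi^j(gag^{-1})\ne1$ for all $a\in E$ and $g\in\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $E$ is not empty.

\emph{Step 1: a cyclic cover of prime degree.} The characters $y\in\Hom(H,\C^*)$ with $H_1(M;\C_y)\ne0$ form a Zariski closed set defined over $\Q$. It is proper, by the Wang sequence of the fibration. Characters of prime order are Zariski dense. So there is a character $y$ of prime order outside this set whose restriction $x$ to $H_0$ is non-trivial and avoids the sets $Z$ of Lemma \ref{lem:noncyclotomic}, for all $a\in E$. The non-trivial powers of $y$ are Galois conjugate to $y$. Hence $\pi^*=\ker y$ defines a tight cover.

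Put $F^*=F\cap\pi^*$. Since $x\neq1$, there is an element $\tau\in\pi^*$ with $\theta(\tau)=1$, and $\pi^*=F^*\rtimes\langle\tau\rangle$. Let $f$ be the automorphism induced by $\tau$ on the free abelian group $V=H_1(F^*;\Z)$. The group $H$ acts on $V$, and its finite index subgroup $\pi^*/\G$ acts by powers of $f$. So there is a finite set $\mathcal V\subset V$ such that the $\pi$-conjugates of the elements of $E$ represent exactly the classes $f^kv$ with $k\in\Z$ and $v\in\mathcal V$.

The map $V=H_1(F;\Z[F/F^*])\to H_1(F;\C_x)$ is $H$-equivariant, and $\tau$ acts on the target as $t$ times a root of unity. By Lemma \ref{lem:noncyclotomic}, the minimal polynomial of $f$ on each $v\in\mathcal V$ has a root which is not a root of unity. By Kronecker's theorem it has a root of absolute value greater than one.

\emph{Step 2: a character of the fiber.} Let $D\ge2$ be a common multiple of the orders of those eigenvalues of $f$ that are roots of unity. Let $P$ be $D$ times the order of $f$ modulo $D$. For $r\equiv1\pmod P$ put $s_r(t)=1+t+\dots+t^{r-1}$. Then $s_r(f)\equiv\mathrm{id}\pmod D$. Hence
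\[ V_r=V/s_r(f)V \]
is a finite group of order coprime to $D$, on which $f^r$ acts trivially.

We claim that, along an infinite sequence of such $r$, the order of every $v\in\mathcal V$ in $V_r$ grows exponentially in $r$. Consider the numbers $|s_r(\lambda)|$ for the eigenvalues $\lambda$ of $f$. They grow exponentially if $|\lambda|>1$. They are bounded away from zero if $|\lambda|<1$ or if $\lambda$ is a root of unity. For the remaining eigenvalues let $2\delta>0$ be a lower bound for all $|\lambda^{iP}-1|$ with $1\le i\le\operatorname{rank}V$. Among $\operatorname{rank}V+1$ consecutive terms $r$ of our progression, each such $\lambda$ satisfies $|\lambda^r-1|<\delta$ at most once. So along an infinite sequence all $|s_r(\lambda)|$ are bounded away from zero.

Given $v\in\mathcal V$, let $V_v=V\cap\Q[f]v$, and let $e$ be its rank. By Step 1, the order $|\det(s_r(f)|_{V_v})|$ of $V_v/s_r(f)V_v$ grows exponentially along our sequence. This group embeds in $V_r$, because $s_r(f)$ is invertible over $\Q$. The elements $v,fv,\dots,f^{e-1}v$ all have the same order in it, and they generate a subgroup of index bounded independently of $r$. The claim follows.

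Choose a character $\chi$ of $V_r$ uniformly at random. If $w\in V_r$ has order $o$, then $\chi(w)$ is uniformly distributed among the $o$-th roots of unity. So $\chi(w)$ has order at most $r^2$ with probability at most $r^4/o$. There are at most $r|\mathcal V|$ elements $f^kv$ in $V_r$. By the claim we can therefore fix $r>|\mathcal V|/\varepsilon$ and $\chi$ such that all $\chi(f^kv)$ have order greater than $r^2$. The proportion of exponents $j$ for which some $\chi^j(f^kv)$ equals $1$ is then at most $|\mathcal V|/r<\varepsilon$. The order $q>1$ of $\chi$ is coprime to $D$.

\emph{Step 3: the extension.} Put $\pi'=F^*\rtimes\langle\tau^r\rangle$. This group contains $\G$. Since $s_r(f)$ is injective,
\[ b_1(\pi')=1+\operatorname{rank}\ker(f^r-1)=1+\operatorname{rank}\ker(f-1)=b_1(\pi^*)=b_1(M). \]
As $\chi$ is invariant under $f^r$, we can define $\psi$ on $\pi'$ by $\psi|_{F^*}=\chi$ and $\psi(\tau^r)=\xi$, where $\xi$ is a root of unity of order $q^s$. Then $\psi$ has order $q^s$, and (2) holds for every $s\geq1$.

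For (1) we must show that $H_1(\pi';\C_{\psi^j})=0$ for $0<j<q^s$. By the Wang sequence it suffices that neither $\xi^j$ nor $\xi^{-j}$ is an eigenvalue of $\tau^r$ on $H_i(F^*;\C_{\chi^j})$, for $i=0,1$. Here the action is the one defined by the extension of $\chi^j$ that is trivial on $\tau^r$. These eigenvalues depend only on $j$ modulo $q$, so they form a finite set independent of $s$.

If $q$ does not divide $j$, then $\xi^j$ has order at least $2^s$, and so it avoids this finite set when $s$ is large. If $q$ divides $j$, the eigenvalues are $1$ and the eigenvalues of $f^r$. The roots of unity among them have order dividing $D$, whereas $\xi^j\ne1$ has order coprime to $D$.
\end{proof}

\subsection{Descending the derived series}

\begin{lemma}\label{lem:fox}
Let $G$ be a piece group, $n\ge1$ and $c\in(\G\cap G)\setminus\G^{(n)}$. There is a finite set $E\subset(\G\cap G)\setminus\G^{(1)}$ such that $c\notin L^{(n-1)}$ for every subgroup $L$ with $\G^{(1)}\subset L\subset\G$ and $L\cap E=\emptyset$.
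\end{lemma}

\begin{proof}
For $n=1$ take $E=\{c\}$. Let $n\ge2$, and choose a basis of the free group $\G$ that extends a basis of $\G\cap G$. If $N$ is normal in $\G$, then $c\in[N,N]$ if and only if all Fox derivatives of $c$ vanish in $\Z[\G/N]$ \cite[\S4]{Fo53}. So some derivative $\partial c\in\Z[\G\cap G]$ is non-zero in $\Z[\G/\G^{(n-1)}]$.

Apply the lemma inductively to all elements $u^{-1}v\notin\G^{(n-1)}$ with $u,v$ in the support of $\partial c$, and let $E$ be the union of the resulting sets. Let $L$ be as in the statement. Then $L^{(n-2)}$ is normal in $\G$, contains $\G^{(n-1)}$, and contains none of these elements $u^{-1}v$. Hence $\partial c\ne0$ in $\Z[\G/L^{(n-2)}]$, and $c\notin L^{(n-1)}$.
\end{proof}

\begin{proposition}\label{prop:injective}
Let $n\ge1$, and let $B\subset\Z[\G]$ be a finite set, each of whose elements is supported in a piece group and is non-zero in $\Z[\G/\G^{(n)}]$. Then there is a tight cover $M^\circ$ of $M$ with $\G^{(n-1)}\subset\G^\circ$ such that left multiplication by each $b\in B$ is injective on $\Z[\pi/[\G^\circ,\G^\circ]]$.
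\end{proposition}

\begin{proof}
We use induction on $n$, for all admissible manifolds at once. For $n=1$ take $M^\circ=M$. Indeed, $\Z[\pi/\G^{(1)}]$ is a free module over the domain $\Z[\G/\G^{(1)}]$.

Let $n\ge2$. The normal subgroup $\G^{(n)}$ will act trivially on our module. So we may assume that the elements of the support of each $b$ are distinct modulo $\G^{(n)}$. Fix a translation-invariant total order on the free abelian group $\G/\G^{(1)}$, and write
\[ b=c_b\gamma_b+\text{lower terms}, \]
where $\gamma_b$ lies in the support of $b$ and $0\ne c_b\in\Z[\G^{(1)}]$. The element $c_b$ is supported in the same piece group as $b$.

Apply Lemma \ref{lem:fox} to all $u^{-1}v$ with $u\ne v$ in the support of some $c_b$, and let $E$ be the union of the resulting sets. Proposition \ref{prop:key} gives a tight cover $M^*$ such that $L=\G^*$ contains $\G^{(1)}$ and no conjugate of an element of $E$. For every $g\in\pi$, Lemma \ref{lem:fox} applies to $gLg^{-1}$ and shows that $g^{-1}c_bg$ is non-zero in $\Z[L/L^{(n-1)}]$. This element is supported in a piece group of $M^*$.

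Apply the inductive hypothesis to $M^*$ and the elements $g^{-1}c_bg$, where $b\in B$ and $g$ runs over representatives of $\pi/\pi^*$. We obtain a tight cover $M^\circ$ with $\G^\circ\supset L^{(n-2)}\supset\G^{(n-1)}$. Put $N=[\G^\circ,\G^\circ]$. We have
\[ \Z[\pi/N]=\bigoplus_gg\,\Z[\pi^*/N], \]
and $c_b$ acts on the summand of $g$ as $g^{-1}c_bg$ acts on $\Z[\pi^*/N]$. So $c_b$ acts injectively.

Finally, $\Z[\pi/N]$ is graded by the set $\pi/\G^{(1)}$, on which $\G/\G^{(1)}$ acts freely. Each orbit inherits the total order, and $b$ preserves the part of the module that belongs to an orbit. If $z\ne0$ lies in such a part and has top component $z_0$, then $bz$ has top component $c_b\gamma_bz_0\ne0$. So $b$ acts injectively.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:invertible}}]
We may again assume that the elements of the support of each $b\in B$ are distinct modulo $\G^{(n)}$. Fix a translation-invariant total order on $H$, and write $b=c\gamma+\text{lower terms}$. Here $\gamma$ lies in the piece group $G$ that supports $b$, and $c\in\Z[\G\cap G]$ is non-zero modulo $\G^{(n)}$. If $\alpha(c)$ is invertible, then $\det\hat\alpha(b)\in\C[H]$ has leading coefficient $\det\alpha(c\gamma)\ne0$. It therefore suffices to make $\alpha_j(c)$ invertible for these finitely many elements $c$. Let $M^\circ$ be the tight cover that Proposition \ref{prop:injective} provides for them.

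Fix one element $c\in\Z[\G\cap G]$. For each orbit of $\G\cap G$ on $\pi/\pi^\circ$ choose coset representatives of the form $\gamma_ig$, with $g$ fixed and $\gamma_i\in\G\cap G$. Together they form a basis of $\Z[\pi]$ as a right $\Z[\pi^\circ]$-module. In this basis, left multiplication by $c$ is a block diagonal matrix. The block $C$ of the orbit of $g\pi^\circ$ has entries in $\Z[\G^\circ\cap G^\circ]$, where $G^\circ=\pi^\circ\cap g^{-1}Gg$ is a piece group of $M^\circ$.

By Proposition \ref{prop:injective}, the determinant of $C$ over $\Z[H_1(\G^\circ;\Z)]$ is non-zero. It lies in $\Z[A]$, for a finitely generated free abelian subgroup $A$ of the image of $\G^\circ\cap G^\circ$. By (F5), its zeros of finite order in $\Hom(A,\C^*)$ lie in finitely many proper torsion cosets. Each of these cosets is contained in $\{\chi\mid\chi(a)=1\}$ for some $0\ne a\in A$. Collect representatives of these classes $a$, for all $c$ and all blocks. We obtain a finite set $E\subset\G^\circ\setminus[\G^\circ,\G^\circ]$ of elements of piece groups with the following property: if a character $\chi$ of $\G^\circ$ has finite order and is non-trivial on each element of $E$, then all the matrices $\chi(C)$ are invertible.

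Apply Proposition \ref{prop:key} to $M^\circ$, $E$ and $\varepsilon$. It gives $\pi'$ with $\G^\circ\subset\pi'\subset\pi^\circ$ and a character $\psi$ of $\pi'$ satisfying (1). The subgroup $\G^{(n)}$ is normal in $\pi$ and lies in $[\G^\circ,\G^\circ]\subset\ker\psi$, which proves (2).

Let $\beta_j=\Ind_{\pi'}^{\pi^\circ}\psi^j$. Its restriction to $\G^\circ$ is a direct sum of characters of the form $\gamma\mapsto\psi^j(h^{-1}\gamma h)$ with $h\in\pi^\circ$. For $\varepsilon$-most $j$, each of them is non-trivial on every element of $E$, so all the matrices $\beta_j(C)$ are invertible. Since $\alpha_j=\Ind_{\pi^\circ}^\pi\beta_j$, the matrix $\alpha_j(c)$ is block diagonal with blocks $\beta_j(C)$. This proves (3).
\end{proof}

\end{document}
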